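# A short proof that tensor modules over the Mackey Lie algebra form a universal, Koszul self-dual category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chirvasitu and Penkov proved that the tensor category generated by $V$, $V_*$ and $V^*$ over the Lie algebra of row- and column-finite matrices has finite length, is Koszul self-dual, and has a universal property. We give a short proof that assumes nothing about representations of $\mathfrak{gl}(n)$, $\mathfrak{gl}(\infty)$ or Mackey Lie algebras. One density lemma yields the simple objects, the injective objects and the maps between injectives. One functorial complex yields both Koszulity and self-duality. The universal property is proved without Koszulity.

## 1. Introduction

Let $K$ be a field of characteristic $0$, and let $V$ have basis $e_1,e_2,\dots$. Put $W=V^*$, let $V_*\subset W$ be the span of the coordinate functionals $e^i$, and put $Q=W/V_*$. By a theorem of Mackey, every nondegenerate pairing of spaces of countably infinite dimension is isomorphic to $V_*\otimes V\to K$.

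The *Mackey Lie algebra* $\mathfrak g$ of [PSe] consists of the matrices with finitely many nonzero entries in each row and column. It acts on $V$, on $W$ by $(g\xi)(v)=-\xi(gv)$, and hence on $V_*$ and $Q$.

Let $\mathbb T$ be the category of $\mathfrak g$-subquotients of finite direct sums of tensor products of copies of $V$, $V_*$ and $W$. This is the category $\mathbb T^3_{\mathfrak{gl}^M}$ of [CP1]. Let $\overline{\mathbb T}$ be the category of modules that are sums of submodules in $\mathbb T$. Both are *tensor categories*, meaning $K$-linear abelian symmetric monoidal categories in which $\otimes$ is exact in each variable. A *tensor functor* is a $K$-linear symmetric monoidal functor.

Partitions used as subscripts denote Schur functors. Let $V_{\mu,\nu}\subset (V_*)_\mu\otimes V_\nu$ be the subspace killed by all contractions, and put
$$V_{\lambda,\mu,\nu}=Q_\lambda\otimes V_{\mu,\nu},\qquad I_{\lambda,\mu,\nu}=Q_\lambda\otimes W_\mu\otimes V_\nu .$$

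For a word $a$ in the letters $Q,W,V$, let $I(a)$ be the corresponding tensor product, and let $n(a)$ be the number of letters $W$. Define the algebra
$$A=\bigoplus_{a,b}\operatorname{Hom}_{\mathfrak g}(I(a),I(b)),$$
with the $(a,b)$ summand in degree $n(a)-n(b)$. Write $1_a$ for the identity of $I(a)$. All $A$-modules $M$ are left modules with $M=\bigoplus_a1_aM$. Let $C$ be the coalgebra obtained by dualizing each summand of $A$.

**Theorem** (Chirvasitu–Penkov [CP1]).

1. *Every object of $\mathbb T$ has finite length. The $V_{\lambda,\mu,\nu}$ form a complete, irredundant list of simple objects, and $I_{\lambda,\mu,\nu}$ is the injective hull of $V_{\lambda,\mu,\nu}$.*

2. *$\mathbb T$ is antiequivalent to the category of finite-dimensional $A$-modules, and hence equivalent to the category of finite-dimensional $C$-comodules.*

3. *$A$ is Koszul and is isomorphic, as a graded algebra, to its Yoneda algebra $\bigoplus_{a,b}\operatorname{Ext}_A^\bullet(A_01_a,A_01_b)$. Thus $A$ and $C$ are isomorphic to the opposites of their Koszul duals. Moreover, $\operatorname{Ext}_{\mathbb T}^q(V_{\lambda,\mu,\nu},V_{\lambda',\mu',\nu'})=0$ unless $q=|\mu'|-|\mu|$.*

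4. *Let $\gamma:W'\otimes V'\to\mathbf 1$ and $\pi:W'\to Q'$ be morphisms in a tensor category $\mathcal D$. There is a left exact tensor functor $F:\mathbb T\to\mathcal D$ sending $W\otimes V\to K$ to $\gamma$ and $W\to Q$ to $\pi$. It is unique up to a unique tensor isomorphism compatible with these identifications. If $\mathcal D$ has coproducts and $\otimes$ preserves them, the same holds for coproduct-preserving left exact tensor functors $\overline{\mathbb T}\to\mathcal D$.*

In part 4 we have $F(V_*)=\ker\pi$. Taking $\pi$ to be the quotient by a subobject of $W'$ gives the universal property of [CP1]. Remark 8 explains two necessary points in our formulation.

### Previous proofs

The proof in [CP1] builds on three earlier papers. It uses the structure of mixed tensors over $\mathfrak{gl}(\infty)$ from [PSt], a Pieri-type exact sequence from [DPS], and the simplicity and finite-length theorems of [Ch]. It obtains the injectives from a theory of ordered Grothendieck categories and proves Koszulity by induction. It then computes the quadratic relations of $A$, and deduces self-duality and universality from them.

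The sequels [CP2, CP3] treat larger categories within the framework of ordered categories. Building on them, Penkov and Tsanov [PT] construct explicit injective resolutions of simple objects in still larger categories.

For the subcategory generated by $V$ and $V_*$, Koszul self-duality is due to [DPS]. Sam and Snowden [SS] describe that subcategory by the downward walled Brauer category, prove its universal property, and realize its self-duality by a Fourier transform. See [Po] for Koszul duality of the walled Brauer categories.

### What is new

The contribution of this paper is the proof, which makes three simplifications.

* Lemma 2, proved from the Leibniz rule, replaces all the representation theory imported in [CP1].
* One short induction (Proposition 4) proves injectivity and finds all maps between the injectives. It strengthens the fullness argument of [CP1] so that ordered categories are not needed. A related abstract criterion appears in [Sn, §4].
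* The injective resolutions of §5 are strictly contravariant in diagrams. This identifies the Yoneda algebra directly, without computing any quadratic relations.

The use of a diagram category, and of Koszul complexes with a sign twist, follows [SS]. We use only Maschke's theorem, Young symmetrizers, Mac Lane's coherence theorem and basic homological algebra. One general result from [BGS] translates between two forms of self-duality.

## 2. Diagrams

A *coloured set* $a$ is a finite set whose points are coloured $Q$, $W$ or $V$. Words are the coloured sets on $\{1,\dots,r\}$, $r\geq0$. The definitions of $I(a)$ and $n(a)$ extend to all coloured sets. If $a$ has $m,n,p$ points of colours $Q,W,V$, we say it has *type* $(m,n,p)$. Its automorphism group is then $G_a\cong\mathfrak S_m\times\mathfrak S_n\times\mathfrak S_p$. The objects of $\mathbb T$ are exactly the subquotients of finite direct sums of modules $I(a)$.

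A *move* of $a$ is a subset $\{i\}$ or $\{i,j\}$, where $i$ is a $W$-point and $j$ is a $V$-point. A *matching* $S$ is a set of pairwise disjoint moves. Form $a/S$ by deleting the pairs in $S$ and recolouring the singletons in $S$ by $Q$. The matchings of $a/S$ correspond to the matchings of $a$ that contain $S$.

A *diagram* $a\to b$ is a pair $(S,\beta)$, where $S$ is a matching of $a$ and $\beta:a/S\to b$ is a colour-preserving bijection. Its *degree* is $|S|=n(a)-n(b)$. Diagrams compose by
$$(S',\beta')\circ(S,\beta)=(S\sqcup\beta^{-1}S',\ \beta'\beta).$$
They form a category $\mathcal B$, which is symmetric monoidal under disjoint union.

A diagram gives a $\mathfrak g$-map $I(a)\to I(b)$: contract the pairs, apply $W\to Q$ at the singletons, and relabel by $\beta$. This makes $I$ a symmetric monoidal functor. Define $L(a)$ by the exact sequence
$$0\to L(a)\to I(a)\xrightarrow{\ \partial\ }\bigoplus_{\text{moves }s}I(a/s).\tag{1}$$
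Thus $L(a)$ consists of the tensors in $Q^{\otimes m}\otimes V_*^{\otimes n}\otimes V^{\otimes p}$ killed by all contractions.

## 3. The density lemma

Let $U$ be the enveloping algebra of $\mathfrak g$. Write $V_N=\langle e_1,\dots,e_N\rangle$ and $W_N=\langle e^1,\dots,e^N\rangle$. The matrix units act by
$$E_{ij}v=e^j(v)\,e_i,\qquad E_{ij}\xi=-\xi(e_i)\,e^j,\qquad E_{ij}Q=0.$$
The space $Q$ is infinite-dimensional, since indicator functions of disjoint infinite sets have independent classes.

**Lemma 1.** *Let $Z\subset Q$ be finite-dimensional, let $\alpha:Z\to Q$ be linear, and let $N\ge0$. Some $g\in\mathfrak g$ acts on $Z$ as $\alpha$ and kills $V_N$ and $W_N$.*

*Proof.* Lift a basis of $Z$ to elements $\xi_r\in W$, and lift their images under $\alpha$ to $\eta_r\in W$. The $\xi_r$ are independent modulo $V_*$, so they remain independent on each subspace $\langle e_j:j>k\rangle$. For $k>N$, choose $ge_k$ in this subspace with $\xi_r(ge_k)=-\eta_r(e_k)$ for all $r$. For $k\le N$, put $ge_k=0$.

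A nonzero entry $g_{jk}$ has $N<k<j$. So the rows of $g$ are finite, and $g$ kills $V_N$ and $W_N$. By construction, $g\xi_r\equiv\eta_r$ modulo $V_*$. ∎

**Lemma 2 (density).** *Let $X\subset I(a)$ be a finite-dimensional $G_a$-stable subspace. Every $G_a$-linear map $X\to L(a)$ is given by the action of an element of $U$.*

*Proof.* Write $G=G_a$ and $I(a)=Q^{\otimes m}\otimes W^{\otimes n}\otimes V^{\otimes p}$. The functionals
$$\phi=\psi_1\otimes\dots\otimes\psi_m\otimes e_{i_1}\otimes\dots\otimes e_{i_n}\otimes e^{j_1}\otimes\dots\otimes e^{j_p}\qquad(\psi_r\in Q^*)$$
separate the points of $I(a)$, so their restrictions span $X^*$. By averaging over $G$, it suffices to treat the maps
$$x\mapsto\sum_{\sigma\in G}\phi(\sigma^{-1}x)\,\sigma y,\qquad y\in L(a).$$

Fix $\phi$ and $y$. Choose a finite-dimensional $Z\subset Q$ and an integer $N$, at least as large as all $i_r$ and $j_r$, such that
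$$X\subset Z^{\otimes m}\otimes W^{\otimes n}\otimes V_N^{\otimes p},\qquad y\in Z^{\otimes m}\otimes W_N^{\otimes n}\otimes V_N^{\otimes p}.$$
Choose $z_1,\dots,z_m\in Q$ independent modulo $Z$. Put $k_r=N+r$, $l_r=N+n+r$, and
$$t=z_1\otimes\dots\otimes z_m\otimes e^{k_1}\otimes\dots\otimes e^{k_n}\otimes e_{l_1}\otimes\dots\otimes e_{l_p}.\tag{2}$$
We construct $u,u'\in U$ such that
$$ux=\sum_{\sigma\in G}\phi(\sigma^{-1}x)\,\sigma t\quad(x\in X),\qquad u't=y.$$
Since $U$ commutes with $G$, the product $u'u$ then proves the lemma. Whenever we use Lemma 1 below, we require the element to kill $V_{N+n+p}$ and $W_{N+n+p}$.

*Construction of $u$.* Suppose $g_1,\dots,g_d\in\mathfrak g$ act on a subspace $Y$ of a module by $g_rv=\chi_r(v)t_r$, and that every $g_r$ kills every $t_s$. Then, for $v_r\in Y$,
$$g_1\cdots g_d(v_1\otimes\dots\otimes v_d)=\sum_{\sigma\in\mathfrak S_d}\ \bigotimes_{r=1}^d\chi_{\sigma(r)}(v_r)\,t_{\sigma(r)}.\tag{3}$$
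Indeed, a term of the Leibniz expansion vanishes if two operators hit the same factor. Apply (3) to the three colours in the following order.

| Colour | Operator $g_r$ | Action | Also kills |
|---|---|---|---|
| $W$ | $-E_{i_rk_r}$ | $\xi\mapsto\xi(e_{i_r})e^{k_r}$ on $W$ | $Q$ and $V_N$ |
| $V$ | $E_{l_rj_r}$ | $v\mapsto e^{j_r}(v)e_{l_r}$ on $V$ | $Q$ and all $e^{k_s}$ |
| $Q$ | from Lemma 1 | $z\mapsto\psi_r(z)z_r$ on $Z$, and all $z_s\mapsto0$ | all $e^{k_s}$ and $e_{l_s}$ |

By the last column, each group of operators kills the factors of the other two colours present at that stage. So the product of all these operators is the required $u$.

*Construction of $u'$.* By Lemma 1, we can send $z_r$ to any element of $Z$ while killing $Z$ and the other $z_s$. For $i\le N$, the operator $-E_{k_ri}$ sends $e^{k_r}$ to $e^i$, and kills $Q$, $W_N$, the other $e^{k_s}$ and all $e_{l_s}$. Replacing one factor of $t$ at a time, we obtain
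$$Ut\supset Z^{\otimes m}\otimes W_N^{\otimes n}\otimes e_{l_1}\otimes\dots\otimes e_{l_p}.$$
Write $y=\sum_hy_h\otimes e_{h_1}\otimes\dots\otimes e_{h_p}$, where $h$ runs over $\{1,\dots,N\}^p$. It remains to check that
$$\sum_hE_{h_1l_1}\cdots E_{h_pl_p}\,(y_h\otimes e_{l_1}\otimes\dots\otimes e_{l_p})=y.\tag{4}$$

Any two of these matrix units have matrix product zero. So in a nonzero term of the Leibniz expansion they hit distinct factors, and $E_{h_rl_r}$ hits either $e_{l_r}$ or a covector. The terms in which no covector is hit sum to $y$.

Suppose $E_{h_rl_r}$ hits the $s$-th covector. It evaluates that covector on $e_{h_r}$ and puts $-e^{l_r}$ in its place. Summing over $h_r$, with the other indices fixed, contracts the $s$-th covector of $y$ with its $r$-th vector. This gives zero because $y\in L(a)$, which proves (4). ∎

**Proposition 3.**

(a) *For each primitive idempotent $\varepsilon\in KG_a$, the module $\varepsilon L(a)$ is the unique simple submodule of $\varepsilon I(a)$. Hence $L(a)$ is the socle of $I(a)$ and has finite length.*

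(b) *The colour-preserving bijections $a\to b$ give a basis of $\operatorname{Hom}(L(a),L(b))=\operatorname{Hom}(L(a),I(b))$.*

*Proof.* Put $G=G_a$ and fix a tensor $t$ of the form (2). It lies in $L(a)$, and $KG\,t$ is free of rank one. Lemma 2 applied to $X=KG\,t$ gives $L(a)=Ut$.

(a) Let $0\ne x\in\varepsilon I(a)$ and $y\in\varepsilon L(a)$. Since $KG\varepsilon$ is simple, $\varepsilon\mapsto x$ defines an isomorphism $KG\varepsilon\cong KG\,x$. Hence $x\mapsto y$ extends to a $G$-linear map on $KG\,x$, and Lemma 2 gives $y\in Ux$. So every nonzero submodule of $\varepsilon I(a)$ contains $\varepsilon L(a)$, which is nonzero because $\varepsilon t\neq0$. For the last assertion, write $1$ as a sum of orthogonal primitive idempotents.

(b) Let $f\in\operatorname{End}(L(a))$. By Lemma 2, some $u\in U$ acts on $KG\,t+KG\,f(t)$ as a $G$-linear projection onto $KG\,t$. Then
$$f(t)=f(ut)=uf(t)\in KG\,t.$$
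Since $t$ generates $L(a)$, this proves $\operatorname{End}(L(a))=KG$.

Now let $f:L(a)\to L(b)$ be nonzero, where $a$ and $b$ have types $(m,n,p)$ and $(m',n',p')$. Then $f(t)\ne0$ is a joint eigenvector of the $E_{ii}$, with $n$ negative and $p$ positive eigenvalues. It lies in $Q^{\otimes m'}\otimes V_*^{\otimes n'}\otimes V^{\otimes p'}$, so $n\le n'$ and $p\le p'$. By semisimplicity there is also a nonzero map $L(b)\to L(a)$, so equality holds. Finally, the identity matrix acts on $L(a)$ by $p-n-m$, which forces $m=m'$. Thus $a\cong b$. ∎

## 4. Injectives and the maps between them

**Proposition 4.** *Let $J=\bigoplus_iI(a_i)$ be a finite direct sum and $M\subset J$ a submodule. Every $\mathfrak g$-map $f:M\to I(b)$ extends to a map $J\to I(b)$ whose components are linear combinations of diagrams.*

*Proof.* Use induction on $\max_i n(a_i)$, starting from the empty sum. By (1), the semisimple module $L=\bigoplus_iL(a_i)$ is the kernel of
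$$\partial:J\to J'=\bigoplus_{i,s}I(a_i/s).$$
The restriction of $f$ to $M\cap L$ extends to $L$ by semisimplicity. By Proposition 3(b), this extension is given by linear combinations of bijections, and these are defined on all of $J$. After subtracting them, we may assume that $f$ kills $M\cap L$. Then $f$ factors through $\partial M\subset J'$. Apply the induction hypothesis to $J'$ and compose with $\partial$. ∎

**Corollary 5.** *Each $I(b)$ is injective in $\mathbb T$, and the diagrams $a\to b$ form a basis of $\operatorname{Hom}(I(a),I(b))$.*

*Proof.* Every inclusion in $\mathbb T$ has the form $M_1/M_0\subset M_2/M_0$ with $M_2\subset J$ and $J$ as above. A map $M_1/M_0\to I(b)$ pulls back to $M_1$ and extends to $J$. The extension still kills $M_0$, which proves injectivity. Taking $M=J=I(a)$ in Proposition 4 shows that diagrams span.

For independence, fix a matching $S$ with $a/S\cong b$, and build a pure tensor $x_S\in I(a)$ as follows. Give a separate index $k$ to each pair in $S$ and to each $W$- or $V$-point not covered by $S$. At these points put $e^k$ or $e_k$, according to colour. At the singletons of $S$ put covectors vanishing on all the $e_k$ used. Choose these covectors, and the entries at the $Q$-points, to be jointly independent in $Q$.

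Every move outside $S$ kills $x_S$. Since all diagrams $a\to b$ have the same degree, those with matching different from $S$ kill $x_S$. The diagrams $(S,\beta)$ send $x_S$ to distinct permutations of a pure tensor whose factors are independent within each colour. These images are linearly independent. ∎

**Proof of part 1.** By (1) and induction on $n(a)$, each $I(a)$ has finite length, and its composition factors are summands of modules $L(b)$. The same therefore holds for every object of $\mathbb T$.

Take $\varepsilon\in KG_a$ to be the product of normalized Young symmetrizers of shapes $\lambda,\mu,\nu$. Then $\varepsilon L(a)=V_{\lambda,\mu,\nu}$ and $\varepsilon I(a)=I_{\lambda,\mu,\nu}$. These idempotents represent each conjugacy class of primitive idempotents exactly once. Part 1 now follows from Proposition 3 and Corollary 5. ∎

Let $\mathcal J$ be the full subcategory of finite direct sums of modules $I(a)$. Every $M\in\mathbb T$ embeds in an object of $\mathcal J$: embed its socle, and extend by injectivity. So $M$ has a copresentation
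$$0\to M\to J^0\to J^1,\qquad J^0,J^1\in\mathcal J.\tag{5}$$

**Proof of part 2.** Put $\Phi(M)=\bigoplus_b\operatorname{Hom}(M,I(b))$, summed over words $b$. This contravariant functor is exact. It sends $I(a)$ to the projective module $A1_a$, which is finite-dimensional by Corollary 5.

The map $\operatorname{Hom}(M',M)\to\operatorname{Hom}_A(\Phi M,\Phi M')$ is bijective for $M=I(a)$, since both sides equal $1_a\Phi M'$. By (5) it is bijective for all $M$. Every finite-dimensional $A$-module is the cokernel of a map between finite sums of modules $A1_a$. It is therefore the image under $\Phi$ of the kernel of the corresponding map in $\mathcal J$. So $\Phi$ is an antiequivalence. Taking linear duals gives the statement about comodules. ∎

## 5. Koszulity and self-duality

The key observation is that every move uses exactly one $W$-point.

Let $\operatorname{or}(a)$ be the top exterior power of the vector space with basis the $W$-points of $a$. For a move $s$ with $W$-point $i$, define
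$$\iota_s:\operatorname{or}(a)\to\operatorname{or}(a/s),\qquad i\wedge\omega\mapsto\omega.$$
Put
$$R(a)=\bigoplus_{\text{matchings }S}I(a/S)\otimes\operatorname{or}(a/S),$$
with the summand $S$ in cohomological degree $-n(a/S)$. On this summand let $d=\sum_sI(s)\otimes\iota_s$, where $s$ runs over the moves of $a/S$. Disjoint moves commute and the corresponding maps $\iota_s$ anticommute, so $d^2=0$.

The complex $R(a/S)$ is precisely the subcomplex of $R(a)$ indexed by the matchings that contain $S$. So a diagram $f=(S,\beta):a\to b$ gives a chain map
$$R(f):R(b)\xrightarrow{\ \beta^{-1}\ }R(a/S)\subset R(a).$$
These maps are relabellings followed by inclusions. Hence
$$R(f'\circ f)=R(f)\circ R(f').\tag{6}$$

**Lemma 6.** *The only cohomology of $R(a)$ is $L(a)\otimes\operatorname{or}(a)$, in the lowest degree $-n(a)$.*

*Proof.* The lowest cohomology is given by (1). The functors $\operatorname{Hom}(-,I(c))$ are exact and jointly detect nonzero objects, so we may check the other degrees after applying them.

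By Corollary 5, $\operatorname{Hom}(I(a/S),I(c))$ has a basis indexed by the diagrams $(P,\beta):a\to c$ with $P\supset S$. Precomposition with a move preserves the label $(P,\beta)$. Hence the linear dual of $\operatorname{Hom}(R(a),I(c))$ is the direct sum, over all diagrams $(P,\beta):a\to c$, of the complexes
$$\bigoplus_{S\subset P}\operatorname{or}(a/S),\qquad d=\sum_{s\in P\setminus S}\iota_s.$$
If $P\neq\varnothing$, exterior multiplication by one $W$-point covered by $P$ is a contracting homotopy. If $P=\varnothing$, the complex lies in the lowest degree. ∎

**Proof of part 3.** For a word $a$, the order of the letters trivializes $\operatorname{or}(a)$. So $R(a)$ is an injective resolution of $L(a)$, shifted by $n(a)$.

Consider the complex $\operatorname{Hom}(L(b),R(a))$. By Proposition 3(b), it has a basis indexed by pairs consisting of a matching $S$ and a bijection $b\to a/S$. Up to sign, these basis elements are the restrictions to $L(b)$ of the maps $R(f)$, for diagrams $f:a\to b$. They all have $|S|=n(a)-n(b)$, so the complex is concentrated in one degree. Therefore
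$$\operatorname{Ext}^q(L(b),L(a))=0\quad\text{unless}\quad q=n(a)-n(b),$$
which is the asserted vanishing. Moreover, the maps $R(f)$ form a basis of
$$\operatorname{Hom}_{D^b(\mathbb T)}(R(b),R(a))=\operatorname{Ext}^{n(a)-n(b)}(L(b),L(a)).$$

The Yoneda product is composition in the derived category. By (6) and Corollary 5, $f\mapsto R(f)$ is thus an isomorphism of graded algebras
$$A^{\mathrm{op}}\ \cong\ \bigoplus_{a,b}\operatorname{Ext}^\bullet_{\mathbb T}(L(b),L(a)).\tag{7}$$
In particular, the Yoneda algebra is generated over its degree-zero part by its degree-one part, since every diagram is a product of moves and a bijection.

Now apply $\Phi$. We have $\Phi L(a)=A_01_a$, and $A_0$ is a direct sum of matrix algebras over the semisimple algebras $KG_a$. The complex $\Phi R(a)$ is a shifted projective resolution of $A_01_a$ whose differentials have entries in $A_1$. So its $q$-th term is generated in degree $q$, which is the definition of Koszulity. Since $\Phi$ reverses composition, (7) identifies $A$ with its own Yoneda algebra.

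Finally, we translate this into the language of quadratic duals used in [CP1]. Let $A_{(r)}$ be the finite-dimensional algebra obtained by using only words of length at most $r$. Moves never increase length, so everything above restricts to $A_{(r)}$. For a finite-dimensional Koszul algebra $B$ with quadratic dual $B^!$, one has $\operatorname{Ext}_B^\bullet(B_0,B_0)\cong(B^!)^{\mathrm{op}}$ canonically [BGS, Theorem 2.10.1]. Hence $A_{(r)}\cong(A_{(r)}^!)^{\mathrm{op}}$, compatibly in $r$. This gives the statement for $A$, and dualizing gives it for $C$. ∎

The Ext formula of [CP1] also follows. Write $\mu^\perp$ for the transpose of $\mu$.

**Corollary 7.** *The dimension of $\operatorname{Ext}^q(V_{\lambda,\mu,\nu},V_{\lambda',\mu',\nu'})$ is the multiplicity of $V_{\lambda,\mu^\perp,\nu}$ in the $(q+1)$-st socle layer of $I_{\lambda',\mu'^\perp,\nu'}$.*

*Proof.* Let $Y_q\subset I(a)$ be the joint kernel of the diagrams of degree $q$. The embedding $I(a)/Y_q\subset\bigoplus_{|S|=q}I(a/S)$ shows that $I(a)/Y_q$ has socle $Y_{q+1}/Y_q$. So the $(q+1)$-st socle layer contains exactly the composition factors whose middle partition has size $n(a)-q$. Both numbers therefore vanish unless $q=|\mu'|-|\mu|$, which we now assume.

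For $\sigma\in G_a$, the map $R(\sigma)$ acts on $L(a)\otimes\operatorname{or}(a)$ as $\bar\sigma=\operatorname{sgn}(\sigma_W)\sigma^{-1}$, where $\sigma_W$ is the permutation of the $W$-points. The anti-involution $\sigma\mapsto\bar\sigma$ of $KG_a$ transposes the middle partition of a primitive idempotent. For primitive idempotents $\varepsilon,\varepsilon'$, (7) gives
$$\operatorname{Ext}^q(\varepsilon L(b),\varepsilon'L(a))\cong\operatorname{Hom}(\bar\varepsilon'I(a),\bar\varepsilon I(b)).$$
Since $\bar\varepsilon I(b)$ is the injective hull of $\bar\varepsilon L(b)$, whose endomorphism ring is $K$, the dimension of this space is the multiplicity of $\bar\varepsilon L(b)$ in $\bar\varepsilon'I(a)$. ∎

## 6. The universal property

**Proof of part 4.**

*Step 1: the functor on $\mathcal J$.* Repeat the definition of $I$ in §2 with $V',W',Q',\gamma,\pi$. By Mac Lane's coherence theorem, and because the moves in a composite diagram are disjoint, this defines a symmetric monoidal functor $\mathcal B\to\mathcal D$.

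Every coloured set is a disjoint union of points. Every diagram is a disjoint union of single moves and identities, followed by a bijection. So the data determine this functor up to a unique monoidal isomorphism. By Corollary 5, $\mathcal J$ is obtained from $\mathcal B$ by freely adjoining linear combinations and finite direct sums. We obtain a tensor functor $F_0:\mathcal J\to\mathcal D$, unique in the same sense.

*Step 2: extension to $\mathbb T$.* The objects of $\mathcal J$ are injective, and every object has a copresentation (5). Hence restriction is an equivalence from left exact linear functors on $\mathbb T$ to linear functors on $\mathcal J$. Its inverse is the usual zeroth right derived functor,
$$F(M)=\ker(F_0J^0\to F_0J^1).$$
The same principle applies one variable at a time. For functors of several variables that are left exact in each, natural transformations extend uniquely from $\mathcal J$.

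Both $F(M)\otimes F(M')$ and $F(M\otimes M')$ are left exact in each variable. So the tensor constraint of $F_0$ extends uniquely to an isomorphism between them. The associativity, symmetry and unit identities hold because they hold on $\mathcal J$. For the same reason, tensor isomorphisms extend uniquely from $\mathcal J$. This proves the assertion for $\mathbb T$.

*Step 3: extension to $\overline{\mathbb T}$.* Let $\overline{\mathcal J}$ consist of arbitrary direct sums of modules $I(a)$. These are injective in $\overline{\mathbb T}$. Indeed, by Zorn's lemma it suffices to extend a map from $M$ to $M+M'$ with $M'\in\mathbb T$, or equivalently from $M\cap M'$ to $M'$. As $M\cap M'$ has finite length, its image lies in a finite subsum, and Corollary 5 applies. Every object of $\overline{\mathbb T}$ has essential socle, so it embeds in an object of $\overline{\mathcal J}$.

A map from $I(a)$ to a direct sum also lands in a finite subsum. So $F_0$ extends uniquely to a coproduct-preserving functor on $\overline{\mathcal J}$. This is a tensor functor because $\otimes$ preserves coproducts in $\mathcal D$. Step 2 now applies unchanged. A coproduct of copresentations is a copresentation, so the resulting $F$ preserves coproducts provided coproducts in $\mathcal D$ are exact.

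That exactness is automatic. Let $f_j$ be a family of monomorphisms in $\mathcal D$, and let $f$ be the inclusion of the image of $\bigoplus_jf_j$ into its target. Each $f_j$ is a retract of $f$ in the category of arrows. Hence $\bigoplus_jf_j$ is a retract of $\bigoplus_jf\cong f\otimes\bigoplus_j\mathbf 1$, which is a monomorphism because $\otimes$ is exact. ∎

**Remark 8.** The preprint version of [CP1] leaves two points of part 4 implicit. Both are necessary.

First, for uniqueness one must prescribe the image of $W\to Q$, and not only that of $V_*\subset W$. Take $\mathcal D=\mathrm{Vect}$ and $V'=W'=0$. The choices $Q'=0$ and $Q'=K$ give nonisomorphic functors with the same pairing and the same inclusion.

Second, the assertion for $\overline{\mathbb T}$ needs compatibility of $\otimes$ with coproducts. A coproduct-preserving tensor functor $\overline{\mathbb T}\to\mathrm{Vect}^{\mathrm{op}}$ would make the natural map $K^{\mathbb N}\otimes K^{\mathbb N}\to K^{\mathbb N\times\mathbb N}$ an isomorphism, which it is not.

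## References

[BGS] A. Beilinson, V. Ginzburg, W. Soergel, *Koszul duality patterns in representation theory*, J. Amer. Math. Soc. 9 (1996), 473–527.

[Ch] A. Chirvasitu, *Three results on representations of Mackey Lie algebras*, arXiv:1403.2481.

[CP1] A. Chirvasitu, I. Penkov, *Ordered tensor categories and representations of the Mackey Lie algebra of infinite matrices*, Algebr. Represent. Theory 22 (2019); arXiv:1512.08157.

[CP2] A. Chirvasitu, I. Penkov, *Representation categories of Mackey Lie algebras as universal monoidal categories*, arXiv:1710.00976.

[CP3] A. Chirvasitu, I. Penkov, *Universal tensor categories generated by dual pairs*, arXiv:2008.11179.

[DPS] E. Dan-Cohen, I. Penkov, V. Serganova, *A Koszul category of representations of finitary Lie algebras*, Adv. Math. 289 (2016); arXiv:1105.3407.

[Po] G. Powell, *Operads, modules over walled Brauer categories, and Koszul complexes*, arXiv:2512.20274.

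[PSe] I. Penkov, V. Serganova, *Representation theory of Mackey Lie algebras and their dense subalgebras*, arXiv:1311.5217.

[PSt] I. Penkov, K. Styrkas, *Tensor representations of classical locally finite Lie algebras*, in Developments and Trends in Infinite-Dimensional Lie Theory, Progr. Math. 288, Birkhäuser, 2011.

[PT] I. Penkov, V. Tsanov, *Representations of large Mackey Lie algebras and universal tensor categories*, arXiv:2309.02522.

[Sn] A. Snowden, *Stable representation theory: beyond the classical groups*, arXiv:2109.11702.

[SS] S. Sam, A. Snowden, *Stability patterns in representation theory*, Forum Math. Sigma 3 (2015), e11; arXiv:1302.5859.
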